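\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathrm U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title{Fibres of compact sets and determining subgroups of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dikranjan and Shakhmatov proved that if $X$ is a closed subset of an infinite
compact abelian group $G$ and $w(X)<w(G)$, then $|\widehat G|$ characters of
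$G$ are as small as one likes on $X$. We replace the hypothesis on $w(X)$ by a
necessary and sufficient condition. It comes from an approximation theorem
valid for every closed subset of every compact group. We also remove
commutativity from their theorem that $w(G)$ is the least size of a subgroup
determining $G$. As the principal application, we prove in ZFC that, for every
compact group $G$ and every infinite cardinal $\kappa$,
\[
\text{all dense $\kappa$-bounded subgroups of $G$ determine $G$}
\iff w(G)\le\kappa^+ .
\]
It follows that ZFC does not decide whether $\T^{\omega_1}$ is determined by
all its dense countably compact subgroups. Finally, every non-metrizable
compact group has a dense projectively $w$-compact subgroup that does not
determine it. This answers a question of Dikranjan and Shakhmatov.
\end{abstract}

Throughout, spaces and groups are Hausdorff, groups are written
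multiplicatively, $\T$ is the unit circle and $\U(n)$ is the unitary group.
The weight of a space $X$ is $w(X)$, and $\kappa$ always stands for an
infinite cardinal. Representations are continuous, unitary and
finite-dimensional, and $\one$ is the trivial one-dimensional representation.
A \emph{multiple} of $\pi$ is a finite direct sum of copies of $\pi$. For a
matrix-valued function $f$, we write $\|f\|_X$ for the supremum of the
operator norms $\|f(x)\|$, $x\in X$. Finite groups count as Lie groups.

\section{Preliminaries and background}

We first fix the terminology and state four auxiliary facts, whose proofs
appear in Section~\ref{sec:facts}. The basic theory of compact groups
\cite{HM} is used freely. In particular, the weight of an infinite compact
group $G$ equals the size of the set $\widehat G$ of classes of its
irreducible representations. It also equals the weight of any dense subgroup,
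and the least number of open sets with intersection $\{1\}$. If $N$ is a
closed normal subgroup of $G$, then $w(G)\le w(N)+w(G/N)+\omega$, and each
$\pi\in\widehat G$ either is trivial on $N$ or has no non-zero $N$-fixed
vector.

For such an $N$, let $\LL(N)$ be the family of closed normal subgroups
$R\supseteq N$ of $G$ for which $G/R$ is a Lie group.

\begin{fact}\label{fact:Lie}
Let $N$ be a closed normal subgroup of a compact group $G$.
\begin{itemize}
\item[\rm(i)] The family $\LL(N)$ is closed under finite intersections,
$\bigcap\LL(N)=N$, and $|\LL(N)|\le w(G/N)+\omega$.
\item[\rm(ii)] If $N$ is the intersection of a non-empty chain of closed
normal subgroups $N_i$, then $\LL(N)=\bigcup_i\LL(N_i)$.
\end{itemize}
\end{fact}

\begin{definition}
For a compact group $G$, let $\NN_\kappa(G)$ be the family of closed normal
subgroups $N$ with $w(G/N)\le\kappa$. A family $\CC\subseteq\NN_\kappa(G)$ is
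a \emph{$\kappa$-club} if every member of $\NN_\kappa(G)$ contains a member of
$\CC$, and $\CC$ is closed under intersections of non-empty chains of size at
most $\kappa$.
\end{definition}

The family $\NN_\kappa(G)$ is closed under intersections of $\kappa$ members.
Hence the members of a $\kappa$-club that lie in a given
$N_0\in\NN_\kappa(G)$ again form a $\kappa$-club.

\begin{definition}
Let $X$ be a non-empty subset of a compact group $G$, and let $\eps>0$. A unit
vector $v$ of a representation $\pi$ is \emph{$(X,\eps)$-invariant} if
$\sup_{x\in X}\|\pi(x)v-v\|<\eps$. We put
\[
W_G(X,\eps)=\{\pi\in\widehat G:\text{ some multiple of $\pi$ has an
$(X,\eps)$-invariant unit vector}\}.
\]
\end{definition}

For abelian $G$, this is simply $\{\chi\in\widehat G:\|\chi-1\|_X<\eps\}$. In
general, tensor products take over the role of quotients of characters, as in
the proof of \cite[Proposition 5.5]{FHU}.

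\begin{fact}\label{fact:tensor}
Let $\sigma,\pi\in\widehat G$ and $d=\dim\pi$. If a multiple of
$\sigma\otimes\overline\pi$ has an $(X,\eps/d)$-invariant unit vector, then
some irreducible constituent of $\sigma\otimes\overline\pi$ belongs to
$W_G(X,\eps)$.
\end{fact}

\begin{fact}\label{fact:convex}
Let $\pi$ be a representation of $G$ and $E\subseteq G$. If the closed convex
hull of $\pi(E)$ contains an operator of norm less than $1/2$, then there is a
finite $F\subseteq E$ such that no multiple of $\pi$ has an
$(F,1/2)$-invariant unit vector.
\end{fact}

A dense subgroup $D$ of a compact group $G$ has the same irreducible
representations as $G$. The \emph{Fell topology} of $\widehat D$ is described
as follows. A basic neighbourhood of $\pi$ is specified by finitely many
diagonal coefficients $\langle\pi(\cdot)v,v\rangle$, a compact set
$X\subseteq D$ and $\eta>0$. It consists of those $\sigma$ for which each of
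these functions is within $\eta$ on $X$ of a diagonal coefficient of a
multiple of $\sigma$.

\begin{definition}
A subgroup $D$ of a compact group $G$ \emph{determines} $G$ if $D$ is dense
and $\widehat D$ is discrete.
\end{definition}

This definition is taken from \cite{FHU}. For abelian groups, the Fell
topology is the compact open topology, and one recovers the original notion of
Comfort, Raczkowski and Trigos-Arrieta \cite{CRT}. The abelian case of the
next fact is in \cite[Facts 1.3 and 1.6]{DS1}. The general case uses the idea
of Wang's theorem on isolated points of dual spaces \cite{Wang}.

\begin{fact}\label{fact:det}
A subgroup $D$ of a compact group $G$ determines $G$ if and only if
$W_G(X,\eps)=\{\one\}$ for some non-empty compact $X\subseteq D$ and some
$\eps>0$.
\end{fact}

A compact group is determined by all its dense subgroups exactly when it is
metrizable. In the abelian case, sufficiency is due to Au\ss enhofer \cite{Au}
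and Chasco \cite{Ch}. Necessity was proved in \cite{CRT} under the Continuum
Hypothesis CH and in \cite{HMT} without it. The general case is due to Ferrer,
Hern\'andez and Uspenskij \cite{FHU}.

Our starting point is the theorem of Dikranjan and Shakhmatov
\cite[Theorem 2.2]{DS1}: for a closed subset $X$ of an infinite compact
abelian group $G$,
\begin{equation}\label{eq:DS}
w(X)<w(G)\quad\Longrightarrow\quad
|W_G(X,\eps)|=|\widehat G|\ \text{ for all }\eps>0.
\end{equation}
They combined it with the construction of a suitable compact set to show that
$w(G)$ is the least size of a subgroup determining $G$
\cite[Corollary 2.9]{DS1}.

In the sequel \cite{DS2}, they called a topological group \emph{projectively
$w$-compact} if each of its continuous homomorphic images $H$ contains a
compact set of weight $w(H)$. By \eqref{eq:DS}, every determining subgroup of
a compact abelian group has this property \cite[Corollary 2.4]{DS2}. They
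asked whether \eqref{eq:DS} is, in this sense, the only obstruction to
determination.

\begin{question}\label{q1}
\cite[Question 2.5]{DS2} Must a compact abelian group be determined by each of
its dense projectively $w$-compact subgroups?
\end{question}

They also proved that every non-metrizable compact abelian group has a dense
pseudocompact subgroup that does not determine it, and that under CH this
subgroup can be taken countably compact \cite[Corollaries 4.6 and 4.8]{DS2}.
The next properties on this scale are those of \emph{$\kappa$-bounded} spaces,
in which every set of size at most $\kappa$ has compact closure. Dense
$\kappa$-bounded subgroups that fail to determine a compact abelian group are
known in weight $2^{2^{2^\kappa}}$ \cite[Proposition 3.5]{DS2}. For
$\kappa=\omega$, the reflexive groups of \cite{GRT} give examples of weight
$2^{\omega_1}$. This leaves the following problem.

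\begin{question}\label{q2}
Which compact groups are determined by all their dense $\kappa$-bounded
subgroups? Is CH needed in the result on countably compact subgroups?
\end{question}

Corollary~\ref{cor:wcompact} answers Question~\ref{q1}.
Theorem~\ref{thm:bounded} and Corollary~\ref{cor:cc} answer
Question~\ref{q2}.

\section{Main results}

\begin{definition}
For a subset $X$ and a closed normal subgroup $N$ of a compact group $G$, put
\[
X_N=X^{-1}X\cap N .
\]
\end{definition}

Thus $X_N$ consists of the quotients $x^{-1}y$ of points of $X$ in a common
fibre of the map $X\to G/N$. Our main theorem says that, for most $N$, these
fibres are the only obstacle to approximating a representation on $X$ by
representations of $G/N$. Its proof is a closing-off argument in the spirit of
the method of elementary submodels \cite{Ba}.

\begin{theorem}\label{thm:main}
Let $X$ be a non-empty closed subset of a compact group $G$. For every
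$\kappa$ there is a $\kappa$-club $\CC$ such that, for all $N\in\CC$, all $n$
and all irreducible $\pi:G\to\U(n)$,
\[
\tfrac12\|\pi-1\|_{X_N}\ \le\ \inf_\sigma\|\pi-\sigma\|_X\ \le\
\|\pi-1\|_{X_N},
\]
where $\sigma$ ranges over the irreducible representations $G\to\U(n)$ that
are trivial on $N$.
\end{theorem}

\begin{proof}
The first inequality holds for any $N$. Indeed, if $x,y\in X$ and
$x^{-1}y\in N$, then $\sigma(x)=\sigma(y)$, so
$\|\pi(x^{-1}y)-1\|=\|\pi(x)-\pi(y)\|\le2\|\pi-\sigma\|_X$.

Fix a countable base $\mathcal V_n$ of each $\U(n)$. For each
$R\in\LL(\{1\})$, fix an invariant metric and a countable base $\mathcal B_R$
of $G/R$. A \emph{pattern over $R$} is a finite set
$p\subseteq\mathcal B_R\times\mathcal V_n$, for some $n$. A representation
$\sigma:G\to\U(n)$ \emph{fits} $p$ if for each $x\in X$ there is $(B,V)\in p$
with $xR\in B$ and $\sigma(x)\in V$. Whenever some irreducible representation
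fits $p$, choose one and call it $\sigma_p$. Let $\CC$ consist of those
$N\in\NN_\kappa(G)$ that lie in $\ker\sigma_p$ for all such patterns $p$ over
members of $\LL(N)$.

By Fact~\ref{fact:Lie}(ii), $\CC$ is closed under intersections of chains of
size at most $\kappa$. Given $N_0\in\NN_\kappa(G)$, let $N_{k+1}$ be the
intersection of $N_k$ with the kernels of all $\sigma_p$, where $p$ is over a
member of $\LL(N_k)$. There are at most $\kappa$ such patterns, so
$N_{k+1}\in\NN_\kappa(G)$. By Fact~\ref{fact:Lie}(ii) again,
$\bigcap_{k<\omega}N_k\in\CC$. Hence $\CC$ is a $\kappa$-club.

Now let $N\in\CC$, let $\pi:G\to\U(n)$ be irreducible, put
$c=\|\pi-1\|_{X_N}$, and let $\eta>0$. The compact set
\[
C=\{x^{-1}y:\ x,y\in X,\ \|\pi(x)-\pi(y)\|\ge c+\eta\}
\]
misses $N$. By Fact~\ref{fact:Lie}(i), it misses some $R\in\LL(N)$. Choose
$r>0$ such that the image of $C$ in $G/R$ misses the ball of radius $2r$ about
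the identity. For each $y\in X$, choose $B_y\in\mathcal B_R$ of diameter less
than $r$ containing $yR$, and $V_y\in\mathcal V_n$ of diameter less than
$\eta$ containing $\pi(y)$. By compactness, there is a finite $F\subseteq X$
such that $\pi$ fits $p=\{(B_y,V_y):y\in F\}$. So $\sigma=\sigma_p$ is
defined, and it is trivial on $N$.

Let $x\in X$. There are $y,z\in F$ with $xR\in B_y\cap B_z$, $\pi(x)\in V_y$
and $\sigma(x)\in V_z$. The distance between $yR$ and $zR$ is less than $2r$,
so $y^{-1}z\notin C$. Therefore
\[
\|\pi(x)-\sigma(x)\|\le\eta+\|\pi(y)-\pi(z)\|+\eta<c+3\eta .
\]
As $\eta$ was arbitrary, the second inequality follows.
\end{proof}

For abelian groups, this yields the exact condition under which few characters
are small on $X$.

\begin{corollary}\label{cor:abelian}
Let $X$ be a non-empty closed subset of a compact abelian group $G$. For every
$\kappa$, the following are equivalent:
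\begin{itemize}
\item[\rm(i)] $|W_G(X,\eps)|\le\kappa$ for some $\eps>0$;
\item[\rm(ii)] there are $\eps>0$ and a $\kappa$-club $\CC$ with
$W_N(X_N,\eps)=\{\one\}$ for all $N\in\CC$;
\item[\rm(iii)] $W_N(X_N,\eps)=\{\one\}$ for some $\eps>0$ and some
$N\in\NN_\kappa(G)$.
\end{itemize}
In particular, for non-metrizable $G$, the conclusion of \eqref{eq:DS} holds
if and only if $W_N(X_N,\eps)\ne\{\one\}$ for all $\eps>0$ and all closed
subgroups $N$ with $w(G/N)<w(G)$.
\end{corollary}

\begin{proof}
(i)$\to$(ii) Let $\CC$ consist of those members of the club of
Theorem~\ref{thm:main} on which all characters in $W_G(X,\eps)$ are trivial.
Let $N\in\CC$ and $\xi\in W_N(X_N,\eps)$. Extend $\xi$ to $\chi\in\widehat G$.
The theorem gives a character $\sigma$, trivial on $N$, with
$\|\chi-\sigma\|_X<\eps$. Then $\chi\sigma^{-1}\in W_G(X,\eps)$, so its
restriction $\xi$ to $N$ is trivial.

(ii)$\to$(iii) is clear.

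(iii)$\to$(i) Every $\chi\in W_G(X,\eps/2)$ restricts to a member of
$W_N(X_N,\eps)$. So $\chi$ is one of the at most $\kappa$ characters of $G/N$.
\end{proof}

Without commutativity, we obtain the following.

\begin{corollary}\label{cor:generate}
Let $X$ be a non-empty closed subset of a compact group $G$, and suppose that
$|W_G(X,\eps)|\le\kappa$ for some $\eps>0$. Then, for all $N$ in some
$\kappa$-club, the smallest closed normal subgroup of $G$ containing $X_N$ is
$N$.
\end{corollary}

\begin{proof}
Take any $N$ in the club of Theorem~\ref{thm:main} on which all members of
$W_G(X,\eps)$ are trivial. If the assertion fails for $N$, the Peter--Weyl
theorem gives an irreducible $\pi:G\to\U(n)$ that is trivial on $X_N$ but not
on $N$. By Theorem~\ref{thm:main}, some irreducible $\sigma$ trivial on $N$
satisfies $\|\pi-\sigma\|_X<\eps/n$.

The representation $\sigma\otimes\overline\pi$ acts on the $n\times n$
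matrices, with the Hilbert--Schmidt norm, by
$T\mapsto\sigma(x)T\pi(x)^{-1}$. The unit vector $I/\sqrt n$ is
$(X,\eps/n)$-invariant. By Fact~\ref{fact:tensor}, some constituent of
$\sigma\otimes\overline\pi$ lies in $W_G(X,\eps)$, and so is trivial on $N$.
But on $N$ the representation $\sigma\otimes\overline\pi$ is a multiple of
$\overline\pi$, which has no non-zero $N$-fixed vector. This is a
contradiction.
\end{proof}

The hypothesis of \eqref{eq:DS} corresponds to the degenerate case
$X_N=\{1\}$.

\begin{corollary}\label{cor:count}
Let $X$ be a non-empty closed subset of a non-metrizable compact group $G$. If
$w(X)<w(G)$, then $|W_G(X,\eps)|=|\widehat G|$ for all $\eps>0$.
\end{corollary}

\begin{proof}
Otherwise $\kappa=w(X)+|W_G(X,\eps)|+\omega<w(G)$ for some $\eps$. The space
$X^{-1}X\setminus\{1\}$ has a network of size at most $\kappa$, so it is
covered by at most $\kappa$ of the open sets $G\setminus R$, $R\in\LL(\{1\})$.
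Hence $X_{N_0}=\{1\}$ for some $N_0\in\NN_\kappa(G)$. A subgroup
$N\subseteq N_0$ from the club of Corollary~\ref{cor:generate} must then be
trivial. This gives $w(G)\le\kappa$, a contradiction.
\end{proof}

Unlike \eqref{eq:DS}, the next condition also restricts subgroups that have
many compact subsets of full weight.

\begin{corollary}\label{cor:trace}
Suppose that $D$ determines a compact group $G$. Then, for every $\kappa$,
there is a $\kappa$-club of subgroups $N$ such that $D\cap N$ is dense in $N$.
If $G$ is abelian, one can require that $D\cap N$ determine $N$.
\end{corollary}

\begin{proof}
Take $X\subseteq D$ as in Fact~\ref{fact:det}. The closure of $D\cap N$
contains the compact set $X_N\subseteq D\cap N$. It is normal in $G$, because
the dense subgroup $D$ normalizes it. Now apply
Corollary~\ref{cor:generate}. In the abelian case, apply
Corollary~\ref{cor:abelian} and Fact~\ref{fact:det}.
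\end{proof}

In Section~\ref{sec:example} we use this condition to prove the following
theorem.

\begin{theorem}\label{thm:example}
Let $\theta$ be an infinite regular cardinal and $G$ a compact group with
$w(G)>\theta$. Then $G$ has a dense projectively $w$-compact subgroup that is
$\kappa$-bounded for all infinite $\kappa<\theta$ and does not determine $G$.
\end{theorem}

For $\theta=\omega$, the theorem shows that the answer to Question~\ref{q1} is
negative in every group where it could be.

\begin{corollary}\label{cor:wcompact}
Every non-metrizable compact group has a dense projectively $w$-compact
subgroup that does not determine it.
\end{corollary}

For $\theta=\kappa^+$, the bound on the weight turns out to be exact.

\begin{theorem}\label{thm:bounded}
A compact group $G$ is determined by all its dense $\kappa$-bounded subgroups
if and only if $w(G)\le\kappa^+$.
\end{theorem}

\begin{proof}
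Necessity is Theorem~\ref{thm:example} with $\theta=\kappa^+$. For
sufficiency, we give a transfinite version of the argument used for metrizable
groups in \cite{Au,Ch,FHU}. Let $w(G)\le\kappa^+$, and let $D$ be a dense
$\kappa$-bounded subgroup.

If $N\in\NN_\kappa(G)$, then the image of $D$ in $G/N$ is $\kappa$-bounded and
has a dense subset of size at most $\kappa$. It is therefore compact, and so
equals $G/N$. Applying this to $N\cap R$, we see that $D$ meets $x(N\cap R)$
for all $x\in N$ and $R\in\LL(\{1\})$. Every neighbourhood of $1$ contains
such an $R$, so $D\cap N$ is dense in $N$.

List $\widehat G$ as $\{\pi_\alpha:\alpha<\kappa^+\}$, with repetitions
allowed. Put $N_0=G$ and $N_\alpha=\bigcap_{\beta<\alpha}\ker\pi_\beta$. These
subgroups belong to $\NN_\kappa(G)$ and have trivial intersection. For
$\pi\in\widehat G\setminus\{\one\}$, the least $\alpha$ with
$N_\alpha\subseteq\ker\pi$ is a successor, say $\alpha(\pi)+1$. The Haar
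average of $\pi$ over $N_{\alpha(\pi)}$ is zero, and it lies in the closed
convex hull of $\pi(D\cap N_{\alpha(\pi)})$. By Fact~\ref{fact:convex}, there
is a finite $F_\pi\subseteq D\cap N_{\alpha(\pi)}$ with
$\pi\notin W_G(F_\pi,1/2)$.

Let $X$ be the closure in $G$ of $\{1\}\cup\bigcup_\pi F_\pi$, so that
$W_G(X,1/2)=\{\one\}$. Fix $\alpha<\kappa^+$. The representations with
$\alpha(\pi)<\alpha$ are trivial on $N_\alpha$, so there are at most $\kappa$
of them. Hence the union of their sets $F_\pi$ has its closure in $D$. All
other sets $F_\pi$ lie in $N_\alpha$. Thus $X\subseteq D\cup N_\alpha$ for
every $\alpha<\kappa^+$, which gives $X\subseteq D$. By Fact~\ref{fact:det},
$D$ determines $G$.
\end{proof}

Recall that $\mathfrak p$ is the least size of a family of subsets of $\omega$
whose finite intersections are infinite, but for which no infinite set is
almost contained in every member. Martin's Axiom with the negation of CH
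implies $\mathfrak p>\omega_1$.

\begin{corollary}\label{cor:cc}
\begin{itemize}
\item[\rm(i)] Every compact group of weight at least $\omega_2$ has a dense
countably compact subgroup that does not determine it.
\item[\rm(ii)] If $\mathfrak p>\omega_1$, then every compact group of weight
$\omega_1$ is determined by all its dense countably compact subgroups.
\item[\rm(iii)] The assertion that a compact abelian group determined by all
its dense countably compact subgroups must be metrizable is independent of
ZFC.
\end{itemize}
\end{corollary}

\begin{proof}
(i) follows from Theorem~\ref{thm:bounded}, since $\omega$-bounded spaces are
countably compact.

(ii) Let $D$ be such a subgroup, and let $x$ be an accumulation point, in the
compact group, of a countable set $E\subseteq D$. Apply $\mathfrak p>\omega_1$
to the traces on $E$ of a local base at $x$ of size $\omega_1$. We get a
sequence in $E$ converging to $x$. It has a cluster point in $D$, so $x\in D$.
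Thus $D$ is $\omega$-bounded, and Theorem~\ref{thm:bounded} applies.

(iii) The assertion holds under CH \cite[Corollary 4.8]{DS2}. By (ii), it
fails for $\T^{\omega_1}$ when $\mathfrak p>\omega_1$.
\end{proof}

We turn to the size of determining subgroups. Call a family $(x_i)_{i\in I}$
in a topological group \emph{null} if each neighbourhood of $1$ contains $x_i$
for all but finitely many $i$. The set $\{1\}\cup\{x_i:i\in I\}$ is then
compact and has at most one non-isolated point. Such a space is called a
\emph{super-sequence}. The next theorem is a non-commutative counterpart of
\cite[Theorem 2.7]{DS1}. It is proved in Section~\ref{sec:sequence}.

\begin{theorem}\label{thm:sequence}
Every infinite compact group $G$ contains a super-sequence $X$ such that
$|X|\le w(G)$ and $W_G(X,1/2)=\{\one\}$.
\end{theorem}

\begin{corollary}\label{cor:min}
For every infinite compact group $G$, abelian or not, the least cardinality of
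a subgroup determining $G$ is $w(G)$.
\end{corollary}

\begin{proof}
The set $X$ of Theorem~\ref{thm:sequence} generates a subgroup of size at most
$w(G)$, which determines $G$ by Fact~\ref{fact:det}. Conversely, let $D$
determine $G$. Then $D$ is dense, hence infinite, which settles the metrizable
case. Otherwise, Fact~\ref{fact:det} and Corollary~\ref{cor:count} give a
compact $X\subseteq D$ with $w(X)=w(G)$. The cardinality of a compact space is
at least its weight \cite[Theorem 3.1.21]{Eng}, so $|D|\ge w(G)$.
\end{proof}

The inequality $|D|\ge w(G)$ can also be deduced from
\cite[Proposition 5.5]{FHU}.

\begin{remark}
\begin{itemize}
\item[(i)] Both constants in Theorem~\ref{thm:main} are best possible. Let
$G=\T^{\kappa^+}$ and $z\in\T$. Let $X$ consist of $1$ and the points with one
coordinate equal to $z^{\pm1}$ and all others equal to $1$. Every
$N\in\NN_\kappa(G)$ contains one of the factors. Let $\pi$ be the projection
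onto that factor. Then the infimum in the theorem is $|z-1|$, while
$\|\pi-1\|_{X_N}=\max\{|z-1|,|z^2-1|\}$. Take $z=-1$ for the upper bound, and
let $z\to1$ for the lower bound.
\item[(ii)] For infinite metrizable $G$, the hypothesis of \eqref{eq:DS} means
that $X$ is finite. This case of \eqref{eq:DS} is false without commutativity,
which is why Corollary~\ref{cor:count} omits it. Indeed, $\mathrm{SL}_3(\Z)$
has property~(T) \cite{BHV}. So if $G$ is its profinite completion, then
$W_G(X,\eps)=\{\one\}$ for some finite $X$ and some $\eps>0$.
\item[(iii)] In weight $\omega_1$, we do not know whether the conclusion of
Corollary~\ref{cor:cc}(ii) implies $\mathfrak p>\omega_1$, or whether under CH
it fails for every non-abelian group as well.
\end{itemize}
\end{remark}

\section{Fibre powers of Lie groups as quotients of compact groups}

A non-metrizable compact abelian group maps onto an uncountable power of a
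non-trivial Lie group. We need a substitute that is available in all compact
groups.

\begin{definition}
Let $A$ be a closed normal subgroup of a compact group $L$, and let $\lambda$
be a cardinal. The \emph{fibre power} $P(L,A,\lambda)$ is the compact group
\[
\{x\in L^\lambda:\ x_\alpha A=x_\beta A\text{ for all }\alpha,\beta<\lambda\}.
\]
\end{definition}

Finite groups of this form occur in the study of generating sets \cite{DL}.
The proof below uses the classical theorem that a compact Lie group has only
countably many conjugacy classes of closed subgroups \cite[\S1.7]{Pa}.

\begin{theorem}\label{thm:power}
Let $\lambda$ be an uncountable regular cardinal and $G$ a compact group with
$w(G)\ge\lambda$. Then $G$ has a quotient isomorphic to $P(L,A,\lambda)$,
where $L$ is a compact Lie group and $A\ne\{1\}$.
\end{theorem}

\begin{proof}
By recursion on $\alpha<\lambda$, choose a representation
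$\pi_\alpha:G\to\U(n_\alpha)$ that is non-trivial on
$N_\alpha=\bigcap_{\beta<\alpha}\ker\pi_\beta$, where $N_0=G$. This is
possible because $w(G/N_\alpha)<\lambda$, and so $N_\alpha\ne\{1\}$.

For a limit ordinal $\delta$, the subgroup $R_\delta=N_\delta\ker\pi_\delta$
belongs to $\LL(N_\delta)$. By Fact~\ref{fact:Lie}(ii), it belongs to
$\LL(N_\beta)$ for some $\beta<\delta$. By Fodor's lemma, one $\beta$ works
for stationarily many $\delta$. Since $|\LL(N_\beta)|<\lambda$, there is a set
$S\subseteq\lambda$ of size $\lambda$ on which $R_\delta=R$ and $n_\delta=n$
are constant. Let $\rho:G\to Q=G/R$ be the quotient map, and put
\[
f_\delta=(\pi_\delta,\rho):G\to\U(n)\times Q\qquad(\delta\in S).
\]

Shrinking $S$, we may assume that all the groups $f_\delta(G)$ are conjugate
to one of them, say $L$. As $L$ projects onto $Q$, every element of
$\U(n)\times Q$ lies in $(\U(n)\times\{1\})L$. So the conjugating elements can
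be taken in $\U(n)\times\{1\}$. After replacing each $\pi_\delta$ by a
conjugate, we have $f_\delta(G)=L$ for all $\delta\in S$.

Let $A$ be the kernel of the projection $L\to Q$. Since
$\ker f_\delta=\ker\pi_\delta$ and $f_\delta^{-1}(A)=R$, we have
\begin{equation}\label{eq:triangle}
f_\delta(N_\delta)=f_\delta(R)=A\ne\{1\},\qquad
f_\gamma(N_\delta)=\{1\}\quad(\gamma,\delta\in S,\ \gamma<\delta).
\end{equation}
The diagonal map $f=(f_\delta)_{\delta\in S}$ takes values in the fibre power
$P\subseteq L^S$. Let $x\in P$, and let $\delta_1<\dots<\delta_k$ be in $S$.
Choose $g\in G$ with $f_{\delta_1}(g)=x_{\delta_1}$. If $f(g)$ agrees with $x$
at $\delta_1,\dots,\delta_{j-1}$, where $j\ge2$, then
$f_{\delta_j}(g)^{-1}x_{\delta_j}\in A$. By \eqref{eq:triangle}, multiplying
$g$ by a suitable element of $N_{\delta_j}$ gives agreement at $\delta_j$ and
preserves it at the earlier coordinates. Hence $f(G)$ is dense in $P$. Being
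compact, it equals $P$.
\end{proof}

\begin{remark}
The eventually constant elements of $P(L,A,\omega_1)$ form a dense
$\omega$-bounded subgroup, which is proper when $A\ne\{1\}$. Taking its
preimage, we see that every non-metrizable compact group has a proper dense
$\omega$-bounded subgroup. For abelian groups and for connected groups, this
is a theorem of Itzkowitz and Shakhmatov; see \cite{CvM}.
\end{remark}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

In this section $\theta$ is an infinite regular cardinal, $\lambda=\theta^+$,
and $P=P(L,A,\lambda)$, where $L$ is a compact Lie group and $A\ne\{1\}$. Put
\[
M_\alpha=\{x\in P:\ x_\beta=1\text{ for all }\beta<\alpha\}
\qquad(\alpha<\lambda).
\]
These subgroups belong to $\NN_\theta(P)$. They form a decreasing chain that
is continuous at limit ordinals and has trivial intersection. Moreover,
$M_0/M_1\cong L$, and $M_\alpha/M_{\alpha+1}\cong A$ for $\alpha\ge1$.

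\begin{definition}
Let $D$ be the subgroup of those $x\in P$ with the following property: for
every $\delta<\lambda$ of cofinality $\theta$, there is $\gamma<\delta$ such
that $x$ is constant on the interval $(\gamma,\delta]$.
\end{definition}

\begin{lemma}\label{lem:dense}
The subgroup $D$ is dense in $P$ and is $\kappa$-bounded for all infinite
$\kappa<\theta$.
\end{lemma}

\begin{proof}
Let $x\in P$ and $\alpha_1<\dots<\alpha_k<\lambda$. Consider the function
equal to $x_{\alpha_1}$ on $[0,\alpha_1]$, to $x_{\alpha_j}$ on
$(\alpha_{j-1},\alpha_j]$ for $2\le j\le k$, and to $x_{\alpha_k}$ above
$\alpha_k$. It belongs to $D$ and agrees with $x$ at each $\alpha_j$. So $D$
is dense.

Let $E\subseteq D$ and $|E|<\theta$. For each $\delta$ of cofinality $\theta$,
there is a single $\gamma<\delta$ such that all members of $E$ are constant on
$(\gamma,\delta]$. The same is then true of all points in the closure of $E$
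in $P$. Hence this closure lies in $D$.
\end{proof}

\begin{lemma}\label{lem:notdet}
The subgroup $D$ does not determine $P$.
\end{lemma}

\begin{proof}
Every $N\in\NN_\theta(P)$ contains some $M_\alpha$. Indeed, each of the at
most $\theta$ members of $\LL(N)$ contains one by Fact~\ref{fact:Lie}(ii), and
$\lambda$ is regular.

Let $\CC$ be any $\theta$-club in $P$. Choose recursively a strictly
increasing sequence of ordinals $\delta_i<\lambda$ and subgroups $N_i\in\CC$,
for $i<\theta$, such that
\[
M_{\delta_{i+1}}\subseteq N_i\subseteq M_{\delta_i}.
\]
The ordinal $\delta=\sup_i\delta_i<\lambda$ has cofinality $\theta$, and
$M_\delta=\bigcap_iN_i\in\CC$. If $x\in D\cap M_\delta$, then
$x_\delta=x_\beta=1$ for some $\beta<\delta$. So $D\cap M_\delta$ lies in the
proper closed subgroup $M_{\delta+1}$ of $M_\delta$. Since $\CC$ was
arbitrary, Corollary~\ref{cor:trace} shows that $D$ does not determine $P$.
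\end{proof}

\begin{lemma}\label{lem:weight}
Let $h:P\to H$ be a continuous homomorphism onto a group of uncountable weight
$\mu$. Then $w(h(Y))=\mu$ for some compact $Y\subseteq D$.
\end{lemma}

\begin{proof}
Put $H_\alpha=h(M_\alpha)$ and
$J=\{\alpha:1\le\alpha<\lambda,\ H_\alpha\ne H_{\alpha+1}\}$. By compactness,
the chain $(H_\alpha)$ is continuous and has trivial intersection. Therefore
$H\setminus\{1\}$ is the union of the sets $H_\alpha\setminus H_{\alpha+1}$,
$\alpha\in J\cup\{0\}$. Each of these sets is $\sigma$-compact, since
$H_\alpha/H_{\alpha+1}$ is a Lie group. So $\{1\}$ is an intersection of
$|J|+\omega$ open subsets of $H$, and consequently $|J|\ge\mu$.

Choose a strictly increasing sequence $(\alpha_\xi)_{\xi<\mu}$ in $J$. Fix
$\xi<\mu$ and write $\alpha=\alpha_{\xi+1}$. For $a\in A$ and
$I\subseteq\lambda$, let $a^I\in P$ be equal to $a$ on $I$ and to $1$
elsewhere. The group $M_\alpha$ is generated by $M_{\alpha+1}$ and the
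elements $a^{\{\alpha\}}$. So $h(a^{\{\alpha\}})\notin H_{\alpha+1}$ for some
$a\in A$. The net $(a^{(\gamma,\alpha]})_{\gamma<\alpha}$ converges to
$a^{\{\alpha\}}$, and $H_{\alpha+1}$ is closed. Hence there is $\gamma$ with
$\alpha_\xi\le\gamma<\alpha$ such that $y_\xi=a^{(\gamma,\alpha]}$ satisfies
$h(y_\xi)\notin H_{\alpha+1}$.

Each $y_\xi$ belongs to $D$. Their supports are pairwise disjoint, so they
form a null family, and $Y=\{1\}\cup\{y_\xi:\xi<\mu\}$ is compact. If
$\xi<\zeta$, then $H_{\alpha_{\xi+1}+1}$ contains $h(y_\zeta)$ but not
$h(y_\xi)$. Thus the points $h(y_\xi)$ are distinct and different from $1$.
They form a null family, so $h(Y)$ has $\mu$ isolated points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Theorem~\ref{thm:power}, there is a continuous surjective homomorphism
$f:G\to P$ with $P$ as above. Put $E=f^{-1}(D)$. The map $f$ is open, and
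preimages of compact sets are compact. So, by Lemma~\ref{lem:dense}, $E$ is
dense in $G$ and is $\kappa$-bounded for all infinite $\kappa<\theta$. If a
compact $X\subseteq E$ satisfied $W_G(X,\eps)=\{\one\}$, then
$f(X)\subseteq D$ would satisfy $W_P(f(X),\eps)=\{\one\}$. By
Lemma~\ref{lem:notdet} and Fact~\ref{fact:det}, $E$ does not determine $G$.

It remains to check that $E$ is projectively $w$-compact. Passing to
completions, we can write any continuous homomorphic image of $E$ as $q(E)$,
where $q:G\to K$ is a continuous homomorphism onto a compact group. Let
$\mu=w(K)=w(q(E))$. If $\mu$ is finite, then $q(E)$ is compact. If
$\mu=\omega$, then $q(E)$ is a non-discrete metrizable group, so it contains a
non-trivial convergent sequence.

Suppose that $\mu>\omega$. If the compact subgroup $q(\ker f)$ of $q(E)$ has
weight $\mu$, we are done. Otherwise $H=K/q(\ker f)$ has weight $\mu$. The map
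$G\to H$ factors as $h\circ f$, where $h:P\to H$ is a continuous surjective
homomorphism. Take $Y$ from Lemma~\ref{lem:weight}. The compact set
$q(f^{-1}(Y))\subseteq q(E)$ maps continuously onto $h(Y)$, and so it has
weight $\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm:sequence}}\label{sec:sequence}

We construct the super-sequence along a well-ordered inverse system of
quotients. Shakhmatov \cite{Sh} used liftings along such systems to reprove
the theorem of Hofmann and Morris that every compact group is topologically
generated by a super-sequence \cite{HM}. The points added at each step come
from the following lemma, whose use of the orthogonality relations follows
\cite[Theorem 4.1]{FHU}.

\begin{lemma}\label{lem:kernel}
Let $A$ be a closed metrizable normal subgroup of a compact group $H$. There
is a null sequence in $A$ whose range $S$ has the property that every member
of $W_H(S,1/2)$ is trivial on $A$.
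\end{lemma}

\begin{proof}
For $\pi\in\widehat H$, the irreducible constituents of $\pi|_A$ form one
orbit of the conjugation action of $H$ on $\widehat A$. Indeed, the sum of the
isotypic components belonging to an orbit is $H$-invariant. List without
repetition, as $O_0,O_1,\dots$, the orbits arising from those $\pi$ that are
non-trivial on $A$. They are pairwise disjoint finite subsets of the countable
set $\widehat A\setminus\{\one\}$. Put $\tau_k=\bigoplus_{\sigma\in O_k}\sigma$.

Let $A=V_0\supseteq V_1\supseteq\cdots$ be a base of open neighbourhoods of
$1$ in $A$. Let $T_m(\sigma)$ be the Haar average of a representation $\sigma$
over $V_m$. Then $T_0(\tau_k)=0$, so there is a largest $m(k)\le k$ with
$\|T_{m(k)}(\tau_k)\|<1/2$. For fixed $m$, Bessel's inequality for the
indicator function of $V_m$ gives $\|T_m(\sigma)\|<1/2$ for all but finitely
many $\sigma\in\widehat A$. Hence $m(k)\to\infty$ if the list is infinite.

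By Fact~\ref{fact:convex}, there is a finite $F_k\subseteq V_{m(k)}$ such that
no multiple of $\tau_k$ has an $(F_k,1/2)$-invariant unit vector. The set
$S=\{1\}\cup\bigcup_kF_k$ is the range of a null sequence. If
$\pi\in\widehat H$ is non-trivial on $A$, then $\pi|_A$ embeds in a multiple
of some $\tau_k$. So $\pi\notin W_H(S,1/2)$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $N$ and $R$ be closed normal subgroups of a compact group $G$, with $G/R$
a Lie group. Then every null family in $G/N$ lifts to a null family in
$G/(N\cap R)$.
\end{lemma}

\begin{proof}
Identify $G/(N\cap R)$ with the group of pairs in $G/N\times G/R$ whose
coordinates have the same image in $Q=G/NR$. The surjection $G/R\to Q$ of Lie
groups has a continuous section $s$ on a neighbourhood of $1$, with $s(1)=1$.
So $gN\mapsto(gN,s(gNR))$ is a continuous section of $G/(N\cap R)\to G/N$ on a
neighbourhood of $1$, and it preserves $1$. Use it to lift all but finitely
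many members of the family, and lift the remaining ones arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sequence}]
Let $\mu=w(G)$ and $\widehat G=\{\pi_\alpha:\alpha<\mu\}$. For $\alpha\le\mu$,
put $N_\alpha=\bigcap_{\beta<\alpha}\ker\pi_\beta$ and $G_\alpha=G/N_\alpha$.
Thus $G_0$ is trivial and $G_\mu=G$. By recursion, we define null families
$(x^\alpha_i)_{i\in\alpha\times\omega}$ in $G_\alpha$ with the following
property. For $\beta<\alpha$, the projection $G_\alpha\to G_\beta$ sends
$x^\alpha_i$ to $x^\beta_i$ if $i\in\beta\times\omega$, and to $1$ otherwise.

At step $\alpha+1$, lift the previous family by Lemma~\ref{lem:lift}. Then add
a null sequence, indexed by $\{\alpha\}\times\omega$, obtained from
Lemma~\ref{lem:kernel} for $H=G_{\alpha+1}$ and the Lie group
$A=N_\alpha/N_{\alpha+1}$. At a limit step, $G_\alpha$ is the inverse limit of
the earlier groups, so the required property defines the points $x^\alpha_i$.
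They form a null family, because every neighbourhood of $1$ in $G_\alpha$
contains the preimage of a neighbourhood of $1$ in some earlier $G_\beta$.

Put $X=\{1\}\cup\{x^\mu_i:i\in\mu\times\omega\}$. For
$\pi\in\widehat G\setminus\{\one\}$, there is $\alpha<\mu$ such that $\pi$ is
trivial on $N_{\alpha+1}$ but not on $N_\alpha$. The image of $X$ in
$G_{\alpha+1}$ contains the sequence added at step $\alpha+1$. Hence
$\pi\notin W_G(X,1/2)$.
\end{proof}

\section{Proofs of Facts \ref{fact:Lie}, \ref{fact:tensor}, \ref{fact:convex}
and \ref{fact:det}}\label{sec:facts}

\begin{proof}[Proof of Fact \ref{fact:Lie}]
The members of $\LL(N)$ are the kernels of the representations of $G$ that are
trivial on $N$. So (i) follows from the Peter--Weyl theorem. For (ii), let
$R\in\LL(N)$. Take an open neighbourhood of $1$ in $G/R$ that contains no
non-trivial subgroup. Its preimage in $G$ contains $N$, so by compactness it
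contains some $N_i$. Then $N_i\subseteq R$. The reverse inclusion is clear.
\end{proof}

\begin{proof}[Proof of Fact \ref{fact:tensor}]
If $\tau$ is an irreducible constituent of $\sigma\otimes\overline\pi$, then
$\sigma$ is a constituent of $\tau\otimes\pi$, so
$\dim\tau\ge(\dim\sigma)/d$. Hence $\sigma\otimes\overline\pi$, and each of
its multiples, has at most $d^2$ isotypic components. The orthogonal
projection of the given vector onto one of them has norm at least $1/d$. This
projection commutes with the action of $G$. After normalization, we obtain an
$(X,\eps)$-invariant unit vector in that component.
\end{proof}

\begin{proof}[Proof of Fact \ref{fact:convex}]
For some finite $F\subseteq E$, a convex combination $T$ of the operators
$\pi(x)$, $x\in F$, has norm less than $1/2$. Passing to a multiple of $\pi$
does not change this norm. An $(F,1/2)$-invariant unit vector $v$ would
satisfy $\|Tv-v\|<1/2$, and so $\|Tv\|>1/2$.
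\end{proof}

\begin{proof}[Proof of Fact \ref{fact:det}]
Suppose that $D$ determines $G$. The diagonal coefficients of $\one$ are
non-negative constants. So every neighbourhood of $\one$ in $\widehat D$
contains a set $W_G(X,\eps)$ with $X\subseteq D$ compact. Apply this to the
neighbourhood $\{\one\}$.

Conversely, suppose that $W_G(X,\eps)=\{\one\}$. We may assume that $1\in X$.
If $\overline D\ne G$, then $L^2(G/\overline D)$ contains a non-trivial
irreducible representation. By Frobenius reciprocity, this representation has
a $D$-fixed unit vector, which is impossible. So $D$ is dense.

Let $\pi\in\widehat G$. Take an orthonormal basis $e_1,\dots,e_d$ of its
space, and put $h(x)=\langle\pi(x)e_1,e_1\rangle$. Extend representations and
their coefficients linearly to the group algebra $\mathbb C[D]$. Since
$\pi|_D$ is irreducible, there are $a_j\in\mathbb C[D]$ with
$\pi(a_j)e_1=e_j$. Let $F\subseteq D$ be the union of their supports.

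Suppose that $\tau$ is a multiple of some $\sigma\in\widehat G$, and that
$g(x)=\langle\tau(x)v,v\rangle$ is within $\eta$ of $h$ on the compact set
$F^{-1}XF\subseteq D$. Put $u=\sum_j\tau(a_j)v\otimes\overline{e_j}$. For
$x\in X$,
\[
\langle(\tau\otimes\overline\pi)(x)u,u\rangle
=\sum_{j,k}g(a_k^*xa_j)\,\overline{h(a_k^*xa_j)}.
\]
With $h$ in place of $g$, the sum equals
$\sum_{j,k}|\langle\pi(x)e_j,e_k\rangle|^2=d$. So the displayed quantity
differs from $d$ by at most $c\eta$, where $c$ depends only on
$a_1,\dots,a_d$. Consequently,
\[
\|u\|^2\ge d-c\eta\qquad\text{and}\qquad
\|(\tau\otimes\overline\pi)(x)u-u\|^2\le4c\eta\quad(x\in X).
\]
If $\eta$ is small enough, independently of $\sigma$ and $\tau$, then
$u/\|u\|$ is $(X,\eps/d)$-invariant. By Fact~\ref{fact:tensor}, $\one$ is a
constituent of $\sigma\otimes\overline\pi$, so $\sigma$ is equivalent to
$\pi$. Thus $\pi$ is isolated in $\widehat D$.
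\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} L. Au\ss enhofer, \emph{Contributions to the duality theory of
abelian topological groups and to the theory of nuclear groups},
Dissertationes Math. 384 (1999).

\bibitem{Ba} I. Bandlow, \emph{A construction in set-theoretic topology by
means of elementary substructures}, Z. Math. Logik Grundlag. Math. 37 (1991),
467--480.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's
Property (T)}, Cambridge University Press, 2008.

\bibitem{Ch} M. J. Chasco, \emph{Pontryagin duality for metrizable groups},
Arch. Math. 70 (1998), 22--28.

\bibitem{CvM} W. W. Comfort and J. van Mill, \emph{How many $\omega$-bounded
subgroups?}, Topology Appl. 77 (1997), 105--113.

\bibitem{CRT} W. W. Comfort, S. U. Raczkowski and F. J. Trigos-Arrieta,
\emph{The dual group of a dense subgroup}, Czechoslovak Math. J. 54 (2004),
509--533.

\bibitem{DL} F. Dalla Volta and A. Lucchini, \emph{Finite groups that need
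more generators than any proper quotient}, J. Austral. Math. Soc. Ser. A 64
(1998), 82--91.

\bibitem{DS1} D. Dikranjan and D. Shakhmatov, \emph{Quasi-convex density and
determining subgroups of compact abelian groups}, arXiv:0807.3846.

\bibitem{DS2} D. Dikranjan and D. Shakhmatov, \emph{Metrization criteria for
compact groups in terms of their dense subgroups}, arXiv:1102.5077.

\bibitem{Eng} R. Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{FHU} M. Ferrer, S. Hern\'andez and V. Uspenskij, \emph{Precompact
groups and property (T)}, arXiv:1112.1350.

\bibitem{GRT} J. Galindo, L. Recoder-N\'u\~nez and M. Tkachenko,
\emph{Nondiscrete $P$-groups can be reflexive}, arXiv:1002.4730.

\bibitem{HMT} S. Hern\'andez, S. Macario and F. J. Trigos-Arrieta,
\emph{Uncountable products of determined groups need not be determined},
J. Math. Anal. Appl. 348 (2008), 834--842.

\bibitem{HM} K. H. Hofmann and S. A. Morris, \emph{The Structure of Compact
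Groups}, 2nd ed., de Gruyter, Berlin, 2006.

\bibitem{Pa} R. S. Palais, \emph{The classification of $G$-spaces}, Mem. Amer.
Math. Soc. 36 (1960).

\bibitem{Sh} D. Shakhmatov, \emph{Building suitable sets for locally compact
groups by means of continuous selections}, Topology Appl. 156 (2009),
1216--1223.

\bibitem{Wang} P. S. Wang, \emph{On isolated points in the dual spaces of
locally compact groups}, Math. Ann. 218 (1975), 19--34.

\end{thebibliography}
\end{document}
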